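\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ato}{\Rightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\db}{\bar\partial}

\title{Convergence of the Serre spectral sequence\\ of a Lie subalgebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\u{a}rcu\c{t} and Sch\"u\ss ler state that the Serre spectral sequence of a Lie subalgebroid over a closed, embedded submanifold converges to formal Lie algebroid cohomology. We prove that for every Lie subalgebroid, and even for every Lie algebroid morphism, it converges conditionally to the formal cohomology along the closure of the base. The proof rests on a Brian\c{c}on--Skoda theorem for smooth functions. We then show that convergence in the usual, strong sense can fail, already for polynomial data along a line in $\R^3$. It does hold for transitive and, more generally, transversally contracting subalgebroids over closed submanifolds, compact or not. Among regular Lie algebroids, this result is optimal.
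\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The cohomology $\HH^\bullet(A,V)$ of a Lie algebroid $A\Ato M$ with values in a representation $V$ includes de Rham, foliated, Lie algebra and Poisson cohomology as special cases. Near a point or a leaf, one usually tries to compute it order by order. This leads to a spectral sequence, and to the question of what that spectral sequence computes.

A general framework was set up by M\u{a}rcu\c{t} and Sch\"u\ss ler \cite{MS24}. A Lie algebroid morphism $\Phi:L\to A$, for example the inclusion of a Lie subalgebroid $L\Ato N$, determines a filtration
\[
\F^p\Omega^\bullet(A,V):=\big(\wedge^p\I\wedge\Omega(A,V)\big)^\bullet,\qquad
\I:=\ker\big(\Phi^*:\Omega^\bullet(A)\to\Omega^\bullet(L)\big).
\]
Its spectral sequence $E_r^{p,q}$ is the \textbf{Serre spectral sequence} of $\Phi$. It generalises the spectral sequences of Hochschild and Serre \cite{HoSe53} and of Mackenzie \cite{Mack05}. For subalgebroids, \cite[Theorems 1.1 and 3.2]{MS24} state that it converges to $\HH^\bullet(A,V)$ if $N$ is dense, and to the formal cohomology along $N$ if $N$ is closed and embedded.

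Two questions remain. First, many natural subalgebroids, such as restrictions to leaves, have a base which is neither dense nor closed. Second, the filtration is infinite unless $N$ is dense, and one must then distinguish two notions of convergence \cite{Boa99}. \textbf{Conditional convergence} is enough for vanishing and comparison theorems. \textbf{Strong convergence} is the usual notion, under which the cohomology is the product of the terms of $E_\infty$. We recall both in Section \ref{sec:basics}.

In Section \ref{sec:arbitrary} we remove all hypotheses on the base. For a closed set $Z\subset M$, let $\J_Z^\infty\Omega^\bullet(A,V)$ be the complex of $\infty$-jets of forms along $Z$. Its cohomology is the \textbf{formal cohomology} along $Z$.

\begin{theorem}\label{thm:main}
Let $\Phi:L\to A$ be any Lie algebroid morphism, $V$ a representation of $A$, and $Z\subset M$ the closure of the image of the base map. Then the natural map
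\[
\J_Z^\infty\Omega^\bullet(A,V)\longrightarrow\varprojlim_p\ \Omega^\bullet(A,V)/\F^p\Omega^\bullet(A,V)
\]
is an isomorphism. Hence the Serre spectral sequence converges conditionally to the formal cohomology along $Z$. It converges strongly if and only if, for every $p$, each jet which has primitives in $\F^p$ modulo $\F^r$ for all $r$ has a primitive in $\F^p$.
\end{theorem}

If $Z$ is a submanifold, the isomorphism is Borel's lemma. In general, the vanishing ideal of $Z$ is not finitely generated, and it is not clear that a convergent series of elements of its $p$-th power stays in the $p$-th power. We overcome this with the following result.

\begin{theorem}\label{thm:BS}
Let $M$ be an $n$-dimensional manifold, $I\subset C^\infty(M)$ a closed ideal, and $f_1,f_2,\ldots\in I$. There exist $u_1,\ldots,u_{4n+1}\in I$ such that every product of $4n+9$ of the $f_i$, with repetitions allowed, lies in the ideal $(u_1,\ldots,u_{4n+1})$.
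\end{theorem}

This is a smooth analogue of the theorem of Brian\c{c}on and Skoda \cite{BrSk74}. Andersson \cite{And23} proved a version for smooth functions and ideals with holomorphic generators. Here the generators are only smooth, and may be flat.

Theorem \ref{thm:BS} implies that $C^\infty(M)$ surjects onto its completion along any closed ideal (Theorem \ref{thm:borel}). Belitskii and Kerner \cite{BeKe19} state a surjectivity criterion for general filtrations which would contain this consequence. However, the powers of every ideal satisfy their criterion, and surjectivity can fail if the ideal is not closed (Example \ref{ex:nonclosed}). We therefore cannot rely on it.

It is natural to expect strong convergence as well. In Section \ref{sec:failure} we disprove this. A \textbf{Casimir} of $L$ is a function $c$ with $d_Lc=0$.

\begin{theorem}\label{thm:failure}
The Serre spectral sequence need not converge strongly.
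\begin{enumerate}
\item There are a polynomial Lie algebroid $A\Ato\R^3$ of rank one, a polynomial representation $V$ and an invariant line $N$ such that, for $L=A|_N$,
\[
\HH^0(\J_N^\infty\Omega(A,V))=0\qquad\text{and}\qquad E_\infty^{0,0}\simeq C^\infty(\R).
\]
\item Let $L\Ato N$ be any Lie algebroid with a Casimir which is not locally constant, and let $m\geq1$. Then $L$ is a subalgebroid, over $N\times\{0\}$, of a Lie algebroid $A\Ato N\times\R^m$ with a representation for which the map from formal $\HH^0$ to $E_\infty^{0,0}$ is not onto, and the filtration on formal $\HH^1$ is not Hausdorff.
\item Strong convergence can fail for $L=A|_N$ when $N$ is a contractible, embedded leaf which is not closed.
\end{enumerate}
\end{theorem}

Thus \cite[Theorem 1.1 (2)]{MS24} is true only in the conditional sense. The proof given there infers convergence from the filtration on jets being Hausdorff, which is not sufficient. The vanishing and degeneration results \cite[Corollary 3.22 and Theorem 3.24]{MS24} are not affected. The mechanism behind (1) is the one in Poincar\'e's theorem on the non-existence of first integrals \cite[Chapter V]{Poi92}, namely a dense set of resonances. There are also counterexamples with trivial coefficients and in Poisson cohomology (Remark \ref{rem:poisson}).

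In Section \ref{sec:contracting} we give a condition on $L$ alone which restores strong convergence. At each $x\in N$, the isotropy Lie algebra $\ker\sharp_x\subset L_x$ acts linearly on the normal space $T_xN/\sharp(L_x)$ of the leaf through $x$. We call $L$ \textbf{transversally contracting} if, for every $x$, some element acts with all eigenvalues in the open left half-plane. Transitive Lie algebroids satisfy this trivially. So do logarithmic tangent bundles of normal crossing divisors, where one uses a local Euler vector field.

\begin{theorem}\label{thm:contracting}
Let $L$ be a transversally contracting Lie subalgebroid of $A\Ato M$ over a closed, embedded submanifold $N$. For every representation $V$, the Serre spectral sequence converges strongly, and so
\[
\HH^k(\J_N^\infty\Omega(A,V))\simeq\prod_{p\geq0}E_\infty^{p,k-p}.
\]
\end{theorem}

No compactness or finiteness is assumed. In particular, the theorem applies to every closed, embedded symplectic leaf of a Poisson manifold. By Theorem \ref{thm:failure} (3), closedness cannot be dropped. For regular Lie algebroids, the hypothesis on $L$ cannot be weakened either.

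\begin{corollary}\label{cor:regular}
For a Lie algebroid $L\Ato N$ whose anchor has constant rank, the following are equivalent.
\begin{enumerate}[(a)]
\item $L$ is transitive.
\item Whenever a restriction of $L$ to an open set is realised as a Lie subalgebroid over a closed, embedded submanifold, its Serre spectral sequence converges strongly for all coefficients.
\end{enumerate}
\end{corollary}

Without regularity, we prove that (b) holds if $L$ is transversally contracting, and that (b) forces the open leaves to be dense. Density alone is not enough (Remark \ref{rem:scattering}). We do not have an exact characterisation of (b) for singular $L$.

\section{Basics on filtered complexes and jets}\label{sec:basics}

In this section we recall the notions of convergence and define jets along a closed set. For Lie algebroids we use the notation of \cite{MS24}. Manifolds are Hausdorff and second countable, and $C^\infty(M)$ carries its usual Fr\'echet topology.

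Let $C=\F^0\supset\F^1\supset\cdots$ be a filtered cochain complex. It is \textbf{complete} if $C\to\varprojlim C/\F^p$ is bijective. Its spectral sequence then converges conditionally to $\HH:=\HH(C)$ \cite[Section 9]{Boa99}. This has two standard consequences. A filtered map of complete complexes which is an isomorphism on some page is a quasi-isomorphism \cite[Theorem 5.5.11]{Weib94}. Also, if some page vanishes in total degree $k$, then $\HH^k=0$, because primitives can be built order by order and summed.

Let $\F^p\HH$ be the image of $\HH(\F^p)$ in $\HH$. For $r>p$ no differential hits $E_r^{p,q}$, and we put $E_\infty^{p,q}:=\bigcap_{r>p}E_r^{p,q}$. The spectral sequence \textbf{converges strongly} if the natural maps
\[
\F^p\HH^{p+q}/\F^{p+1}\HH^{p+q}\to E_\infty^{p,q}\qquad\text{and}\qquad \HH\to\varprojlim\HH/\F^p\HH
\]
are isomorphisms. For a subspace $B\subset C$, write $\overline B:=\bigcap_r(B+\F^r)$. The following criterion is standard, cf.\ \cite[Section 7]{Boa99}.

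\begin{lemma}\label{lem:criterion}
The spectral sequence of a complete complex converges strongly if and only if $\overline{d\F^p}=d\F^p$ for all $p\geq0$.
\end{lemma}

\begin{proof}
Unwinding the definitions, we find
\begin{equation}\label{eq:Einfty}
E_\infty^{p,\bullet}=\frac{\{\omega\in\F^p\mid d\omega\in\overline{d\F^{p+1}}\}}{(\F^p\cap dC)+\F^{p+1}},\qquad
\bigcap_p\F^p\HH=\overline{dC}/dC.
\end{equation}
The space $\F^p\HH/\F^{p+1}\HH$ is given by the first formula without the bar. So it injects into $E_\infty^{p,\bullet}$, with cokernel $(d\F^p\cap\overline{d\F^{p+1}})/d\F^{p+1}$. The map $\HH\to\varprojlim\HH/\F^p\HH$ is always onto: a compatible family can be represented by cocycles $\omega_p$ with $\omega_{p+1}-\omega_p\in\F^p$, and these converge. Hence strong convergence means that $\overline{d\F^0}=d\F^0$ and that $d\F^p\cap\overline{d\F^{p+1}}=d\F^{p+1}$ for all $p$. By induction on $p$, this is equivalent to the stated condition.
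\end{proof}

For a closed set $Z\subset M$, let $\I_Z$ be its vanishing ideal and $\I_Z^\infty:=\bigcap_p\I_Z^p$. We define
\[
\J_Z^\infty\Omega^\bullet(A,V):=\Omega^\bullet(A,V)/\I_Z^\infty\Omega^\bullet(A,V).
\]
Elements of $\I_Z^\infty$ are flat on $Z$. The converse holds because a flat function is a product of two flat functions \cite[Chapter V, Lemme 2.4]{Tou72}. So these are the usual Whitney jets.

In the setting of Theorem \ref{thm:main}, the degree zero part of $\I$ is $\I_Z$. In a product of total degree $k$, at most $k$ factors have positive degree. As in the proof of \cite[Theorem 3.3]{MS24}, this gives
\begin{equation}\label{eq:sandwich}
\I_Z^p\,\Omega^k(A,V)\subset\F^p\Omega^k(A,V)\subset\I_Z^{p-k}\,\Omega^k(A,V),\qquad p\geq k.
\end{equation}
Since $\Omega^k(A,V)$ is a direct summand of a free module of finite rank, it follows that $\bigcap_p\F^p=\I_Z^\infty\Omega(A,V)$. Thus $\J_Z^\infty\Omega(A,V)$ is a filtered complex, with the same spectral sequence as $\Omega(A,V)$.

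\section{Lie subalgebroids over arbitrary bases}\label{sec:arbitrary}

In this section we prove Theorem \ref{thm:BS}, and then deduce Theorem \ref{thm:main} from it.

\subsection{A Brian\c{c}on--Skoda theorem for smooth functions}

Write $z=x+iy$ for points of $\C^n$. A smooth function $f$ on $\C^n$ is \textbf{almost holomorphic} if $\db f$ vanishes to infinite order along $\R^n$. By Borel's lemma, every $f\in C^\infty(\R^n)$ has an almost holomorphic extension, with Taylor series $\sum_\alpha\partial^\alpha f(x)(iy)^\alpha/\alpha!$ along $\R^n$.

The functions $u_a$ will be random linear combinations of the $f_i$. The first lemma shows that their extensions dominate those of the $f_i$. The argument is of the kind used by Hunt and Kaloshin for generic projections \cite{HuKa99}.

\begin{lemma}\label{lem:generic}
Let $K\subset\C^n$ be the closed unit ball, let $d>4n$, and let $f:K\to\C$ and $w:K\to\C^d$ be Lipschitz. For almost every $t\in[-1,1]^d$ there is $c>0$ such that $|w+tf|\geq c|f|^2$ on $K$.
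\end{lemma}

\begin{proof}
For $\rho=2^{-k}$, let $T_k$ be the set of $t\in[-1,1]^d$ for which some $z\in K$ satisfies
\[
|f(z)|\geq\rho\qquad\text{and}\qquad|w(z)+tf(z)|\leq\rho^2.
\]
Cover $K\cap\{|f|\geq\rho\}$ by $O(\rho^{-4n})$ subsets of diameter at most $\rho^2$, and fix a point in each. If $z$ is as above and $z_0$ is the chosen point of a subset containing $z$, then $|w(z_0)+tf(z_0)|=O(\rho^2)$. So $t$ lies within $O(\rho)$ of $-w(z_0)/f(z_0)$. Hence $T_k$ has measure $O(\rho^{d-4n})$.

By the Borel--Cantelli lemma, for almost every $t$ there is $k_0$ such that $t\notin T_k$ for all $k\geq k_0$. If $f(z)\neq0$, let $k\geq k_0$ be minimal with $2^{-k}\leq|f(z)|$. Then
\[
|w(z)+tf(z)|>4^{-k}\geq\min\big(4^{-k_0},\tfrac14|f(z)|^2\big).
\]
Since $f$ is bounded, the claim follows.
\end{proof}

The second lemma turns this inequality into ideal membership. We use H\"ormander's Koszul complex method \cite{Hor67}, modulo errors which are flat along $\R^n$. Fix $x_0\in\R^n$. A continuous form is \textbf{negligible} if, on some neighbourhood of $x_0$ in $\C^n$, it is $O(|y|^k)$ for every $k$. We write $\alpha\equiv\beta$ if $\alpha-\beta$ is negligible.

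\begin{lemma}\label{lem:division}
Let $q=4n+9$. Let $f_1,\ldots,f_q$ and the components of $u=(u_1,\ldots,u_d)$ be almost holomorphic, with $|f_i|^2\leq C|u|$ near $x_0$ in $\C^n$. Then, near $x_0$ in $\R^n$, we have $f_1\cdots f_q=\sum_au_aw_a$ for some smooth complex-valued functions $w_a$.
\end{lemma}

\begin{proof}
Work on a ball $B$ around $x_0$ on which the inequalities hold. Let $S_m$ be the class of smooth functions $h$ on $B\cap\{u\neq0\}$ with
\[
|D^\alpha h|\leq C_\alpha|u|^{m-|\alpha|}\qquad\text{for all }\alpha.
\]
Let $S_m^\flat$ be the subclass for which these bounds hold with an extra factor $|y|^k$, for every $k$. We use the same notation for forms with such coefficients. Products add the indices, a derivative lowers the index by one, and both operations preserve the superscript $\flat$. We have $f_i\in S_{1/2}$ and $\db f_i,\db u_a\in S_0^\flat$. So $g:=f_1\cdots f_q$ satisfies $g\in S_{q/2}$ and $\db g\in S^\flat_{q/2-1}$.

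Consider $(0,j)$-forms with values in the exterior algebra on generators $e_1,\ldots,e_d$. Let $\iota_a$ be contraction with the dual of $e_a$, acting on the values only, and put
\[
\delta:=\sum_au_a\iota_a,\qquad\delta':=\sum_a\db u_a\wedge\iota_a,\qquad\sigma:=\sum_a\frac{\bar u_a}{|u|^2}\,e_a\in S_{-1}.
\]
Then $\delta^2=0$, $\db\delta=\delta\db+\delta'$ and $\delta(\sigma\wedge\beta)=\beta-\sigma\wedge\delta\beta$. Define
\[
U_0:=g\sigma,\qquad U_{j+1}:=\sigma\wedge\db U_j,\qquad R_j:=\delta U_{j+1}-\db U_j.
\]
Here $U_j\in S_{q/2-2j-1}$ is a $(0,j)$-form with values in $\wedge^{j+1}\C^d$, and $\delta U_0=g$. Moreover,
\[
R_j=-\sigma\wedge\big(\db\delta U_j-\delta'U_j\big).
\]
The term $\db\delta U_j$ equals $\db g$ if $j=0$, and $\db R_{j-1}$ if $j\geq1$. By induction, $R_j\in S^\flat_{q/2-2j-2}$.

For $j\leq n$ we have $q/2-2j-1\geq7/2$. Since $u$ is Lipschitz, $U_j$ therefore extends by zero to a $C^3$ form on $B$, whose derivatives up to order three vanish on $\{u=0\}$. On all of $B$ we obtain
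\[
\delta U_0=g,\qquad\delta U_{j+1}\equiv\db U_j\quad(0\leq j<n).
\]

By descending induction, we now construct $C^3$ forms $W_j$ near $x_0$, of the same type as $U_j$, with $\delta W_j=\delta U_j$ and $\db W_j\equiv0$. Take $W_n:=U_n$. Given $W_{j+1}$, Lemma \ref{lem:dbar} provides a $C^3$ form $\eta$ with $\db\eta\equiv W_{j+1}$. Set $W_j:=U_j-\delta\eta$. Then $\delta W_j=\delta U_j$, and
\[
\db W_j=\db U_j-\delta\db\eta-\delta'\eta\equiv\db U_j-\delta W_{j+1}=\db U_j-\delta U_{j+1}\equiv0.
\]
Finally, write $W_0=\sum_aw_ae_a$. Then $\sum_au_aw_a=g$ and $\db w_a\equiv0$. By Lemma \ref{lem:dbar} again, the restrictions of the $w_a$ to $\R^n$ are smooth near $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BS}]
Put $d=4n+1$. Choose countably many charts onto $\R^n$, indexed by $\nu$, whose open unit balls cover $M$. Let $f_{i,\nu}$ be an almost holomorphic extension of $f_i$ in the chart $\nu$. Choose $\varepsilon_i>0$ so small that $\sum_i\varepsilon_if_i$ and all the series $\sum_i\varepsilon_if_{i,\nu}$ converge absolutely in the $C^\infty$-topology. This is possible because only countably many seminorms are involved. For a sequence $t=(t_i)$ in $[-1,1]^d$, set
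\[
u:=\sum_i\varepsilon_it_if_i,\qquad u_\nu:=\sum_i\varepsilon_it_if_{i,\nu}.
\]
The components of $u$ lie in $I$, because $I$ is closed, and $u_\nu$ is an almost holomorphic extension of $u$.

Give the space of sequences the product probability measure. For fixed $i$ and $\nu$, consider the condition that $|u_\nu|\geq c|f_{i,\nu}|^2$ on $K$ for some $c>0$. It defines a countable union of closed sets. This set has full measure, by Lemma \ref{lem:generic} applied in the variable $t_i$ and Fubini's theorem. So we can choose $t$ satisfying the condition for all $i$ and $\nu$ at once.

By Lemma \ref{lem:division}, after taking real parts, any product of $4n+9$ of the $f_i$ lies in $(u_1,\ldots,u_d)$ near each point of $M$. A partition of unity gives the global statement.
\end{proof}

\subsection{Completion along a closed ideal}

We obtain the following form of Borel's lemma.

\begin{theorem}\label{thm:borel}
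For every closed ideal $I\subset C^\infty(M)$, the map $C^\infty(M)\to\varprojlim C^\infty(M)/I^p$ is surjective.
\end{theorem}

\begin{proof}
An element of the limit is a formal series $\sum_{j\geq0}g_j$ with $g_j\in I^j$. For $j\geq1$, write $g_j$ as a finite sum of products of $j$ elements of $I$. Apply Theorem \ref{thm:BS} to the countable family of all these factors. With $q=4n+9$ and $\mathfrak a:=(u_1,\ldots,u_d)\subset I$, we get $g_j\in\mathfrak a^{\lfloor j/q\rfloor}$. Hence there are $h_\alpha\in C^\infty(M)$ with
\[
\sum_{qk\leq j<q(k+1)}g_j=\sum_{|\alpha|=k}h_\alpha u^\alpha\qquad\text{for all }k\geq0.
\]
By Borel's lemma with parameters, some $H\in C^\infty(M\times\R^d)$ has Taylor series $\sum_\alpha h_\alpha(x)s^\alpha$ along $s=0$. Put $f(x):=H(x,u(x))$. Taylor's formula gives $f-\sum_{j<qk}g_j\in\mathfrak a^k\subset I^k$. Since $g_j\in I^k$ for $j\geq k$, we conclude that $f-\sum_{j<k}g_j\in I^k$ for all $k$.
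\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map is injective because $\bigcap_p\F^p=\I_Z^\infty\Omega(A,V)$. By \eqref{eq:sandwich}, its target in degree $k$ is the $\I_Z$-adic completion of $\Omega^k(A,V)$. The ideal $\I_Z$ is closed, and $\Omega^k(A,V)$ is a direct summand of a free module of finite rank. So Theorem \ref{thm:borel} gives surjectivity. Thus $\J_Z^\infty\Omega(A,V)$ is complete, and the last assertion is Lemma \ref{lem:criterion}.
\end{proof}

\begin{example}\label{ex:nonclosed}
Theorem \ref{thm:borel} fails without closedness. Let $I\subset C^\infty(\R)$ consist of the functions which vanish near $0$ and at all points $1/j$. Let $\chi_j$ be a cut-off function equal to $1$ near $1/j$, with support away from $0$ and from the other points $1/i$. Then $g_j:=(\chi_j\cdot(x-1/j))^j\in I^j$. A function representing $\sum_{j\geq1}g_j$ would lie in $I$ and have a non-zero Taylor series at every $1/j$, which is impossible.

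On the other hand, $I^j$ vanishes to order $j$ on the common zero set of all the powers. So the condition of \cite[Theorem 3.1]{BeKe19}, which is stated in the introduction of that preprint to be also sufficient, is satisfied.
\end{example}

\section{Failure of strong convergence}\label{sec:failure}

In this section we prove Theorem \ref{thm:failure}. We use the following consequence of \eqref{eq:Einfty} and \eqref{eq:sandwich}. If the base $N$ is closed and embedded, then $E_\infty^{0,0}$ consists of those sections of $V|_N$ which, for every $r$, have an extension $s$ with $d_As\in\I_N^r\Omega^1(A,V)$.

\subsection{Dense resonances}

Let $A\Ato\R^3$ be the trivial line bundle with frame $e$ and anchor
\[
X:=\sharp e=x^2y\,\partial_y-z\,\partial_z.
\]
The $x$-axis $N$ is invariant. Since $A$ has rank one, the formula
\begin{equation}\label{eq:model}
\nabla_e(t,u,v):=\Big(Xt,\ \ Xu-x^2u,\ \ Xv-\tfrac12v-e^{y+z}u+ye^{z-y}t\Big)
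\end{equation}
defines a representation on the trivial bundle $V$ of rank three. In the fibre coordinates $(e^{z-y}t,\,e^{y+z}u,\,v)$, its coefficients are polynomials.

\begin{proof}[Proof of Theorem \ref{thm:failure} (1)]
Jets along $N$ are power series in $y,z$ with coefficients in $C^\infty(\R)$, and $X$ multiplies $y^kz^l$ by $kx^2-l$. This function has only isolated zeros unless $k=l=0$. So the first two components of $\nabla_e(t,u,v)=0$ say that $t=t_0(x)$ and $u=u_1(x)\,y$. The third then says that $v_{0l}=0$ and that
\begin{equation}\label{eq:recursion}
\big(kx^2-l-\tfrac12\big)\,v_{kl}=\frac{u_1+(-1)^kt_0}{(k-1)!\;l!},\qquad k\geq1,\ l\geq0.
\end{equation}
The zeros of the left-hand factor are simple. Hence \eqref{eq:recursion} has a smooth solution $v_{kl}$ if and only if
\[
u_1=(-1)^{k+1}t_0\qquad\text{on}\qquad\Sigma_{kl}:=\Big\{x\ \Big|\ x^2=\frac{2l+1}{2k}\Big\}.
\]
Let $\Sigma_{\mathrm{odd}}$ and $\Sigma_{\mathrm{even}}$ be the unions of the sets $\Sigma_{kl}$ over odd and over even $k$. Both are dense in $\R$. They are disjoint, because the $2$-adic valuation of $(2l+1)/2k$ determines the parity of $k$.

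By density, a formal solution satisfies $u_1=t_0$ and $u_1=-t_0$ everywhere. So it is zero, and formal $\HH^0$ vanishes. A solution up to a finite order, however, involves only finitely many of the sets $\Sigma_{kl}$. By disjointness, a suitable $u_1$ exists for every $t_0$. Thus $(t_0,0,0)\in E_\infty^{0,0}$ for all $t_0\in C^\infty(\R)$. There are no other elements, because the equation at order zero forces $u|_N=v|_N=0$.
\end{proof}

\subsection{Lie algebroids with a Casimir}

Let $A_0\Ato\R^2$ and $V_0$ be the restrictions of the previous example to the invariant plane $z=0$. The resonances which remain are the points $\pm x_k$, where $x_k:=(2k)^{-1/2}\to0$. Put
\[
h:=y(1+y)e^y=\sum_{k\geq1}\frac{k\,y^k}{(k-1)!}.
\]

\begin{lemma}\label{lem:planar}
Consider the following two problems for a section $s$ of $V_0$:
\begin{enumerate}[(i)]
\item $\nabla_es=0$ and $s|_{y=0}=(1,0,0)$;
\item $\nabla_es=(0,0,h)$.
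\end{enumerate}
Each can be solved to every finite order along $y=0$. Neither has a formal solution over any interval around $x=0$.
\end{lemma}

\begin{proof}
As before, $t=t_0(x)$ and $u=u_1(x)\,y$. The coefficient $v_k$ exists in (i) if and only if $u_1(\pm x_k)=(-1)^{k+1}$. It exists in (ii) if and only if $(u_1+(-1)^kt_0)(\pm x_k)=-k$. Finitely many of these conditions can be met by choosing $u_1$. Imposing them for all large $k$ contradicts continuity at $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure} (2)]
Let $c$ be the Casimir. After subtracting a constant, we find a curve $\gamma:(-\epsilon,\epsilon)\to N$ with $c(\gamma(x))=x$. Let $y$ be the first coordinate on $\R^m$, and $\mathrm{pr}:N\times\R^m\to N$ the projection. Define $A:=\mathrm{pr}^*L\oplus\R e$. On sections pulled back from $L$, use the bracket and anchor of $L$, and put
\[
\sharp e:=c^2y\,\partial_y,\qquad[e,\mathrm{pr}^*a]:=0.
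\]
Since $c$ is a Casimir, this defines a Lie algebroid, which contains $L$ over $N\times\{0\}$.

There are two Lie algebroid morphisms. The first, $\kappa:A\to A_0$, covers the map $(c,y)$, kills $\mathrm{pr}^*L$ and sends $e$ to $e$. The second, $j:A_0|_{|x|<\epsilon}\to A$, covers $(x,y)\mapsto(\gamma(x),y,0,\ldots,0)$ and sends $e$ to $e$. The composition $\kappa\circ j$ is the inclusion, and both pullbacks preserve the order of vanishing along the submanifolds.

Let $V:=\kappa^*V_0$. Pull back the finite order solutions of Lemma \ref{lem:planar} along $\kappa$. This shows that $(1,0,0)\in E_\infty^{0,0}$, and that the jet of the closed form $\kappa^*(e^*\otimes(0,0,h))$ lies in $\overline{d\F^0}$. A formal flat extension of the former, or a formal primitive of the latter, would pull back along $j$ to a formal solution of (i) or (ii). So neither exists, and the claim follows from \eqref{eq:Einfty}.
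\end{proof}

\begin{remark}\label{rem:poisson}
The coefficients can be removed. Consider the semi-direct product $A\ltimes V^*$, with $V^*$ abelian. Up to a shift of degree and filtration by one, $\Omega(A,V)$ is a direct summand of the filtered complex $\Omega(A\ltimes V^*)$. By Lemma \ref{lem:criterion}, strong convergence also fails for $L\subset A\ltimes V^*$ with trivial coefficients.

For a Poisson example, let $Y$ be the vector field on $V^*\simeq\R^6$ which acts on fibrewise linear functions by \eqref{eq:model}. In the coordinates indicated there, $Y\wedge\partial_\theta$ is a polynomial Poisson structure on $\R^6\times\R$, and $P:=\{y=z=0\}$ is a Poisson submanifold. The linear function on $P$ given by $(1,0,0)$ extends to a Casimir to every finite order. It does not extend to a formal Casimir. Indeed, the fibrewise linear part of such an extension, at $\theta=0$, would be a non-zero formal solution of $\nabla_es=0$.
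\end{remark}

\subsection{A leaf which is not closed}

\begin{proof}[Proof of Theorem \ref{thm:failure} (3)]
On $\R^3$ with coordinates $(x,w,y)$, let $A$ have a frame $e_1,e_2$ with
\[
\sharp e_1=w^2\partial_w,\qquad\sharp e_2=w\,\partial_x,\qquad[e_1,e_2]=we_2.
\]
The half-plane $N:=\{w>0,\ y=0\}$ is a leaf. Its closure $Z$ contains the $x$-axis, and $y\in\I_Z$. For a function $f(x,y)$, the form $\beta(f):=-f\,e^1+f_x\,e^2$ is closed, because it equals $d_A(f/w)$ where $w\neq0$.

Choose pairwise disjoint intervals $J_k\subset(0,1)$, points $x_k\in J_k$, and $f_k,g_k\in C_c^\infty(J_k)$ such that $g_k=1$ near $x_k$ and $f_k'(x_k)=k$. By Borel's lemma, there are functions $g(x,y)$ and $h(x,y)$ whose Taylor series along $y=0$ are
\[
\sum_{k\geq1}g_k\,y^k\qquad\text{and}\qquad\sum_{k\geq1}(g_k'f_k-g_kf_k')\,y^k.
\]
Let $V$ be the trivial bundle of rank two, with the representation whose differential is
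\[
D(\alpha_1,\alpha_2):=(d_A\alpha_1,\ d_A\alpha_2+\beta(g)\wedge\alpha_1).
\]
Consider the $2$-form $\omega:=(0,\,h\,e^1\wedge e^2)$. Since the intervals are disjoint,
\[
\omega=D\big(\beta(f_1+\cdots+f_r),\,0\big)\mod y^{r+1}\qquad\text{for every }r.
\]
So the jet of $\omega$ along $Z$ lies in $\overline{d\F^0}$.

Suppose that it equals the jet of $D(ae^1+be^2,\alpha_2)$. On the plane $w=0$ the anchor and the bracket vanish, and hence so does $d_A\alpha_2$. On this plane, $h+gb+g_xa$ is therefore flat along $y=0$. At $x=x_k$, the coefficient of $y^k$ gives $b(x_k,0,0)=k$. This is impossible, because $b$ is continuous and the $x_k$ are bounded. By \eqref{eq:Einfty}, the filtration on formal $\HH^2$ is not Hausdorff.
\end{proof}

\begin{remark}\label{rem:scattering}
The same proof applies to the restriction of $A$ to the closed plane $\{y=0\}$, which is a scattering tangent bundle. Its open leaves are dense, yet it does not satisfy condition (b) of Corollary \ref{cor:regular}.
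\end{remark}

\section{Transversally contracting Lie subalgebroids}\label{sec:contracting}

In this section we prove Theorem \ref{thm:contracting} and Corollary \ref{cor:regular}. Fix $L\subset A$ and $V$ as in the theorem.

Since $N$ is closed and embedded, the ideal $\I$ is finitely generated. So membership in $\F^p$ is a local condition, and the quotients $\F^p/\F^r$, for $p\leq r$, are the global sections of complexes of sheaves $\G_{p,r}$. These are modules over the smooth functions and are supported on $N$. We regard them as soft sheaves on $N$. By \cite[Lemma 3.18]{MS24}, the terms of $\G_{j,j+1}$ are sheaves of sections of vector bundles over $N$.

We first show that these complexes have finite dimensional local cohomology. For Euler-like sections, this kind of contraction argument is familiar from \cite{BLM19} and \cite[Section 3.3]{MS24}.

\begin{lemma}\label{lem:local}
Every $x\in N$ has arbitrarily small open neighbourhoods $U\subset N$ such that $\HH^\bullet(\G_{p,r}(U))$ is finite dimensional for all $p\leq r$.
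\end{lemma}

\begin{proof}
Take $\xi\in\ker\sharp_x$ which contracts the normal space, and extend it to $a\in\Gamma(L)$. The linearisation of $\sharp a$ at $x$ preserves $\sharp(L_x)$. By changing the extension, we can add to it any linear map $T_xN\to\sharp(L_x)$. So we may assume that it is $-\mathrm{id}$ on $\sharp(L_x)$. All its eigenvalues then have negative real part. Let $U$ be a ball as in Lemma \ref{lem:fredholm}, for the vector field $\sharp a$.

Extend $a$ to $\tilde a\in\Gamma(A)$. The derivation $\mathrm i_{\tilde a}$ preserves $\I$, because $\tilde a|_N$ is a section of $L$. So it preserves every $\F^j$. Therefore $\mathscr L_{\tilde a}=d_A\mathrm i_{\tilde a}+\mathrm i_{\tilde a}d_A$ induces a null-homotopic cochain map on $\G_{j,j+1}(U)$.

In a local frame, this map has the form $\sharp a+B$ for a smooth matrix $B$. By Lemma \ref{lem:fredholm}, it has finite dimensional kernel and cokernel. Factoring it through its image, we see that the induced map in cohomology also has finite dimensional kernel and cokernel. That map is zero, so $\HH^\bullet(\G_{j,j+1}(U))$ is finite dimensional. The general case follows from the long exact sequences of the filtration.
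\end{proof}

Next, we globalise by the Mayer--Vietoris argument of Wilder, see \cite[Section II.17]{Bre97}. For a compact set $K\subset N$, let $\G_{p,r}(K)$ be the complex of germs of sections along $K$.

\begin{lemma}\label{lem:wilder}
Fix $p\leq r$ and write $h^k(K):=\HH^k(\G_{p,r}(K))$. If $K\subset\operatorname{int}K'$ are compact subsets of $N$, then $h^k(K')\to h^k(K)$ has finite rank.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k<0$ being trivial. Fix $K'$. Call a compact set $P$ good if it has a compact neighbourhood $P'\subset K'$ for which $h^k(K')\to h^k(P')$ has finite rank. By Lemma \ref{lem:local}, every point of $\operatorname{int}K'$ has a good neighbourhood. So it suffices to show that the union of two good sets $P_1,P_2$ is good.

Choose $P_i'$ as in the definition, and compact neighbourhoods $P_i''\subset\operatorname{int}P_i'$ of $P_i$. The classes in $h^k(K')$ which vanish on both $P_i'$ form a subspace of finite codimension. By the Mayer--Vietoris sequence, their restrictions to $P_1'\cup P_2'$ come from $h^{k-1}(P_1'\cap P_2')$. By induction, the map
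\[
h^{k-1}(P_1'\cap P_2')\to h^{k-1}(P_1''\cap P_2'')
\]
has finite rank. Since the connecting map is natural, the restrictions of these classes to $P_1''\cup P_2''$ span a finite dimensional space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contracting}]
Fix $p$ and a compact exhaustion of $N$ with $K_i\subset\operatorname{int}K_{i+1}$. Put $C_i:=\G_{p,p+i}(K_i)$. By softness, the maps $C_{i+1}\to C_i$ are onto. By completeness,
\[
\F^p\J_N^\infty\Omega(A,V)=\varprojlim C_i.
\]
By Lemma \ref{lem:wilder}, the maps $\HH(C_{i+1})\to\HH(C_i)$ have finite rank. So this tower satisfies the Mittag-Leffler condition, and its $\varprojlim^1$ vanishes. The Milnor sequence \cite[Theorem 3.5.8]{Weib94} then gives
\[
\HH\big(\F^p\J_N^\infty\Omega(A,V)\big)\simeq\varprojlim\HH(C_i).
\]
An element of $\overline{d\F^p}$ is a cocycle of $\F^p$ which is exact in every $C_i$. Hence it lies in $d\F^p$, and Lemma \ref{lem:criterion} gives strong convergence. Splitting the filtration on cohomology yields the product formula.
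\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
Being transversally contracting is a local property. So, by Theorem \ref{thm:contracting}, every transversally contracting $L$ satisfies (b), and in particular (a) implies (b).

Conversely, let $L$ be any Lie algebroid whose anchor is not onto on a dense set. Then the anchor has constant rank, smaller than $\dim N$, on some non-empty open set. A transverse coordinate in a foliation chart is a Casimir there, and Theorem \ref{thm:failure} (2) shows that (b) fails. So (b) implies that the open leaves are dense. If the rank is constant, this means that $L$ is transitive.
\end{proof}

\begin{remark}
For an immersed base $N$ there is a second natural spectral sequence. Pull $A$ back along a local diffeomorphism from a neighbourhood of the zero section of the normal bundle, extending the immersion. Then $L$ becomes a subalgebroid over a closed, embedded submanifold. By Theorem \ref{thm:contracting}, this version converges strongly for every leaf. Its limit is the formal cohomology of the pullback, rather than the formal cohomology of $A$ along the closure of the leaf.
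\end{remark}

\appendix
\section{Appendix}

We prove the two analytic lemmas used above. In the first, negligible forms and $\equiv$ refer to a fixed point $x_0\in\R^n\subset\C^n$, as in Section \ref{sec:arbitrary}.

\begin{lemma}\label{lem:dbar}
Let $\omega$ be a $(0,j)$-form of class $C^3$ near $x_0$, with $\db\omega\equiv0$. If $j=0$, then $\omega|_{\R^n}$ is smooth near $x_0$. If $j\geq1$, then $\omega\equiv\db\eta$ for some $C^3$ form $\eta$ near $x_0$.
\end{lemma}

\begin{proof}
For compactly supported $C^1$ forms $\alpha$, the Bochner--Martinelli--Koppelman formula \cite[Chapter IV]{Ran86} reads $\alpha=\db P\alpha+P\db\alpha$. Here $P$ is zero on functions, and is otherwise convolution with a kernel which is smooth away from $0$ and homogeneous of degree $1-2n$. Let $\chi$ be a cut-off function with small support, equal to $1$ near $x_0$. Near $x_0$ we get
\[
\omega=\db\eta_0+P(\db\chi\wedge\omega)+P\varphi,\qquad\eta_0:=P(\chi\omega),\quad\varphi:=\chi\,\db\omega.
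\]
The form $\eta_0$ is $C^3$, and the middle term is smooth near $x_0$.

We claim that $P\varphi$ is the sum of a smooth form and a negligible one. Let $\psi(y)$ be smooth, equal to $1$ for $|y|\leq1$ and to $0$ for $|y|\geq2$. Put $\psi_m(y):=\psi(2^my)$ and $\varphi_m:=(\psi_m-\psi_{m+1})\varphi$. Then $\varphi=\sum_{m\geq0}\varphi_m$, and $\sup|\varphi_m|=O(2^{-mk})$ for every $k$. The supports of $\psi_{m+3}$ and $\varphi_m$ are at distance at least $2^{-m-2}$. So the derivatives of order $l$ of $\psi_{m+3}P\varphi_m$ are $O(2^{m(2n+l)}\sup|\varphi_m|)$, and $\sum_m\psi_{m+3}P\varphi_m$ is smooth. In the remainder $\sum_m(1-\psi_{m+3})P\varphi_m$, only the terms with $2^{-m}<8|y|$ contribute at a given point. Hence the remainder is negligible, which proves the claim.

Thus $\omega=\db\eta_0+\theta+\rho$, with $\theta$ smooth and $\rho$ negligible. If $j=0$, then $\omega=\theta$ on $\R^n$, and we are done.

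Let $j\geq1$. The form $\rho$ is $C^2$. Taylor's formula with step $|y|^k$ shows that the first derivatives of a negligible $C^2$ form are negligible. So $\db\theta\equiv0$, and the Taylor series of $\theta$ along $\R^n$ is $\db$-closed. On power series in $y$ with smooth coefficients in $x$, the automorphism $T:=\exp(i\sum_ky_k\partial_{x_k})$ satisfies
\[
(\partial_{x_k}+i\partial_{y_k})\circ T=T\circ i\partial_{y_k}.
\]
So $\db$ is conjugate to a multiple of the de Rham differential in the formal variables $y$, which is exact in positive degrees. By Borel's lemma, there is a smooth form $\eta_1$ with $\db\eta_1\equiv\theta$. Take $\eta:=\eta_0+\eta_1$.
\end{proof}

The second lemma is a standard estimate for contractions, in the spirit of \cite{Ste57}.

\begin{lemma}\label{lem:fredholm}
Let $X$ be a vector field near $0\in\R^s$ with $X(0)=0$, such that all eigenvalues of $DX(0)$ have negative real part. There are arbitrarily small open balls $U$ around $0$, for a suitable inner product, with the following property. For every square matrix $B$ which is smooth near $\overline U$, the operator $X+B$ on smooth vector-valued functions on $U$ has finite dimensional kernel and cokernel.
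\end{lemma}

\begin{proof}
Choose the inner product, $\lambda>0$ and $U$ such that $\langle DX(x)v,v\rangle\leq-\lambda|v|^2$ for $x\in\overline U$. For $t\geq0$, the flow $\phi_t$ maps $U$ and all smaller concentric balls into themselves, and $\phi_t$ and $D\phi_t$ are $O(e^{-\lambda t})$. Each higher derivative of $\phi_t$ solves the variational equation with a forcing term which, by induction, is $O(e^{-2\lambda t})$. So all derivatives of $\phi_t$ are $O(e^{-\lambda t})$.

Let $G_t$ solve $\partial_tG_t=G_t\cdot(B\circ\phi_t)$ with $G_0=1$, and let $b:=\sup_U|B|$. Then $|G_t|\leq e^{bt}$. Each derivative of $G_t$ solves the same equation with a forcing term which, by induction, is $O(e^{(b-\lambda)t})$. So all derivatives of $G_t$ are $O(e^{bt})$.

The operators $T_tf:=G_t\cdot(f\circ\phi_t)$ form a semigroup with generator $X+B$. Choose $m$ with $m\lambda>b$. The functions vanishing to order $m$ at $0$ form a closed subspace of finite codimension, which is invariant under $T_t$ and $X+B$. Such a function can be written as $f=\sum_{|\alpha|=m}x^\alpha f_\alpha$, so all derivatives of $T_tf$ are $O(e^{(b-m\lambda)t})$ on compact sets. Hence $-\int_0^\infty T_t\,dt$ inverts $X+B$ on this subspace, and the lemma follows.
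\end{proof}

\end{document}
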